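\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\bdy}{\partial}

\title[Complicated torus gluings are barriers]{A short proof that complicated torus gluings are barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_\phi$ be formed from a 3-manifold $M$ by identifying two of its boundary tori via a map $\phi$. Bachman, Derby-Talbot and Sedgwick proved that when $\phi$ has 1-distance at least two, incompressible and strongly irreducible surfaces in $M_\phi$ can be moved off the gluing torus. We give a short, self-contained proof under the same hypothesis. No surface is isotoped into normal or almost normal form: it is enough to control how many times a surface meets each edge of a triangulation.
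\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $M$ be a compact, orientable, irreducible 3-manifold, not necessarily connected, whose boundary is incompressible and includes tori $T_1$ and $T_2$. Identify these tori by a homeomorphism $\phi\colon T_1\to T_2$ to form an orientable manifold $M_\phi$, and call their common image $T$. The torus $T$ is a {\it barrier} to a surface in $M_\phi$ if that surface can be isotoped off it.

Complicated gluings tend to create barriers. For surfaces of bounded genus, results of this kind are due to Lackenby \cite{Lackenby} and Li \cite{Li}, among others. For torus gluings no genus bound is needed. Cooper and Scharlemann \cite{CS} treated torus bundles, and Bachman, Schleimer and Sedgwick \cite{BSS} treated separating tori. Bachman, Derby-Talbot and Sedgwick then introduced the {\it $c$-distance} of a gluing map and settled the general case.

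\begin{thm}[{\cite[Theorem 1.1]{BDTS}}]
\label{t:main}
If the 1-distance of $\phi$ is at least two, then $T$ is a barrier to each closed, orientable surface in $M_\phi$ that is incompressible or strongly irreducible.
\end{thm}

Our purpose is to give a simpler proof. The argument in \cite{BDTS} cuts the surface along $T$ and normalizes the pieces. It relies on Haken's normalization theorem, on Lemmas 3.3 and 4.8 of \cite{BSS}, and above all on the main theorem of \cite{AlmostNormal}, which extends the almost normal surface theorem of Rubinstein \cite{Rubinstein} and Stocking \cite{Stocking} to surfaces with boundary. We use none of these results.

The saving comes from asking for less. The 1-distance depends only on the boundary slopes of systems of normal arcs in the 2-skeleton, and such a system is determined by its number of points on each edge. We therefore need only a position of the surface in which these numbers are suitable. It does not matter whether the surface they define is isotopic to the original, or even homeomorphic to it. So we need not remove closed curves from faces, follow saddle tangencies with faces, or classify the pieces inside a tetrahedron. What remains is one lemma about curves on the boundary of a tetrahedron and one thin position argument.

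The tools have a history. Thin position is due to Gabai \cite{Gabai}. It was applied to the 1-skeleton of a triangulation by Thompson \cite{Thompson}, and in the presence of boundary by Bachman \cite{Bachman01} and Coward \cite{Coward}. Beginning and ending a sweepout with compressions, and joining disks by chains of disjoint disks, are ideas found in \cite{AlmostNormal}. Disks lying in the three faces at a vertex, as in Lemma \ref{l:chain}, appear in \cite{BachmanIII}. Section \ref{s:proof} is a shortened form of the sweepout and $\bdy$-compression arguments of \cite{BSS}. It does not require the surface to be a Heegaard surface, or to separate.

Section \ref{s:distance} recalls the $c$-distance, Section \ref{s:thin} contains the thin position argument, and Section \ref{s:proof} proves Theorem \ref{t:main}. In Section \ref{s:JSJ} we deduce its principal application.

\begin{thm}[{\cite[Theorem 1.2]{BDTS}}]
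\label{t:JSJ}
Suppose the JSJ tori of a closed, orientable, irreducible 3-manifold $X$ have 1-distance at least two. Then each Heegaard splitting of $X$ is obtained by amalgamating splittings of the JSJ pieces.
\end{thm}

\section{Surfaces of bounded complexity and the distance of a gluing map}
\label{s:distance}

This section serves only to explain the hypothesis of Theorem \ref{t:main}. The definitions are from \cite{BDTS}. Fix any triangulation of $M$ that has exactly one vertex on each of $T_1$ and $T_2$.

An arc in a face is {\it normal} if its ends lie on different sides of the face. A {\it normal loop} on the boundary of a tetrahedron is an embedded loop made of normal arcs, and its {\it length} is the number of these arcs. We use the elementary classification of such loops (see \cite{Thompson} or \cite[Section 2]{Helical}). A normal loop either links a vertex, or meets the edges in the three opposite pairs $p$, $q$ and $p+q$ times each, where $0\le p\le q$ are coprime. We call loops of the second kind {\it long}. Their length is $4(p+q)$, and disjoint long loops are normally parallel.

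\begin{dfn}
A properly embedded surface has {\it complexity at most $c$} if it meets the boundary of each tetrahedron in normal loops of length at most $4(c+1)$. Two such surfaces are {\it compatible} if their loops on each tetrahedron can be separated by a normal isotopy.
\end{dfn}

A system of normal arcs in an oriented triangle has a coordinate vector $x=(x_1,x_2,x_3)$, which counts the arcs at the three corners in cyclic order. The two triangles of $T_i$ are exchanged by a half-turn, and a normal curve system on $T_i$ has the same vector in both. The system has {\it type} $j$ if $x_j$ is a smallest coordinate.

\begin{dfn}
Among the surfaces of complexity at most $c$, a {\it typed compatibility class} is obtained by taking a maximal pairwise compatible set and keeping the members with a prescribed type on each of $T_1$ and $T_2$.
\end{dfn}

Choose homology bases that are positive for the boundary orientation on $T_1$ and negative for it on $T_2$. The definition of distance presupposes the following fact from \cite{BDTS}, which extends work of Hatcher \cite{Hatcher} and of Jaco and Sedgwick \cite{JS}. For completeness we include a quick proof, using Thurston's intersection form (compare \cite{Tillmann}).

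\begin{lem}
\label{l:Phi}
Each typed compatibility class $\mathcal C$ has a matrix $\Phi_{\mathcal C}\in SL_2(\mathbb Q)$ with this property: if $G\in\mathcal C$ has boundary in $T_1\cup T_2$ and has essential boundary curves of slope $\gamma_i$ on $T_i$, then $\Phi_{\mathcal C}(\gamma_2)=\gamma_1$.
\end{lem}

\begin{proof}
Consider only surfaces with boundary in $T_1\cup T_2$. If $G,G'\in\mathcal C$ have vectors $x,y$ in an oriented face, put $\omega=\det(x,y,(1,1,1))$. The sum of $\omega$ over the faces of a tetrahedron is bilinear and skew-symmetric. It vanishes when one argument is a vertex link: each face at that vertex contributes the difference between the numbers of points of the other argument on two edges, and these differences cancel. By compatibility, the sum therefore vanishes for $G$ and $G'$. Adding over all tetrahedra cancels the interior faces, so $\omega$ sums to zero over $T_1\cup T_2$.

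Suppose the type on $T_i$ is 3, say. Remove the $x_3$ vertex links from $G\cap T_i$, and orient the remaining curves to cross the edge opposite corner 3 in a fixed direction. They represent the class $v_i(G)=(x_1-x_3)a+(x_2-x_3)b$, where $a,b$ is the basis given by the curves $(1,0,0)$ and $(0,1,0)$. Thus on each triangle of $T_i$, the number $\omega$ is the intersection number of $v_i(G)$ and $v_i(G')$, up to a universal sign. With our bases,
\[\det(v_1(G),v_1(G'))=\det(v_2(G),v_2(G')).\]
If this is non-zero for some $G,G'$, let $\Phi_{\mathcal C}$ take $v_2(G),v_2(G')$ to $v_1(G),v_1(G')$. It has determinant one. For any other $G''$, the vectors $\Phi_{\mathcal C}v_2(G'')$ and $v_1(G'')$ pair equally with a basis, and so agree. If the determinants always vanish, then at most one slope occurs on each torus, and any matrix matching these slopes will do.
\end{proof}

\begin{dfn}
Let $d$ be the distance in the Farey graph of $T_2$, in which two slopes are adjacent when they intersect once. The {\it $c$-distance} of $\phi$ is the least value of $d(\gamma,\phi\Phi_{\mathcal C}(\gamma))$, where $\gamma$ is a slope on $T_2$ and $\mathcal C$ is a typed compatibility class of surfaces of complexity at most $c$.
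\end{dfn}

\section{Boundary slopes from thin position}
\label{s:thin}

In this section $F\subset M$ is a compact, properly embedded, transversely oriented surface, possibly disconnected. Its boundary consists of essential curves on $T_1\cup T_2$ and meets both tori. We call the two sides of $F$ {\it upper} and {\it lower}.

\begin{dfn}
A {\it half-disk} for $F$ is an embedded disk $D$ bounded by two arcs, $D\cap F$ and $D\cap\bdy M$, where the second spans one of the annuli into which $\bdy F$ cuts $T_1\cup T_2$. A {\it trace} is the loop or arc $D\cap F$, where $D$ is a compressing disk or a half-disk. It is {\it upper} or {\it lower} according to the side on which $D$ leaves $F$.
\end{dfn}

Traces remain traces under isotopy in $F$. In particular, two that meet only at endpoints can be made disjoint.

\begin{pro}
\label{p:slopes}
Suppose that either
\begin{enumerate}
\item $F$ has no traces, or
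\item $F$ is compressible on both sides, and every upper trace meets every lower trace.
\end{enumerate}
Then some surface of complexity at most one has boundary isotopic to $\bdy F$.
\end{pro}

Give each $T_i$ a flat metric in which the edges are geodesics, and isotope $\bdy F$ to consist of geodesics that miss the vertices. Then $\bdy F$ is normal, and any subarc of a boundary edge between consecutive points of $\bdy F$ spans an annulus. We also take $F$ to miss all vertices and to be transverse to the edges.

\begin{dfn}
A {\it local disk} for $F$ is an embedded disk $D$, transverse to $F$, of one of the following kinds.
\begin{itemize}
\item $D$ misses the 2-skeleton, and $\bdy D$ is a trace.
\item $\bdy D$ is the union of an arc $\alpha\subset F$ and an arc $\beta$, the {\it base}, which lies in the interior of an edge and meets $F$ only at its ends. The disk meets the 2-skeleton only in $\beta$. If $\beta\subset\bdy M$, then $\alpha$ is a trace.
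\end{itemize}
We call $D$ {\it upper} or {\it lower} according to the side on which it leaves $F$ along $\bdy D$, and the traces above are required to be traces for that side. If $D$ has a base on an interior edge it is an {\it edge disk}. Otherwise it is a {\it trace disk}. Two subsets of $M$ are {\it apart} if they meet only in the 1-skeleton.
\end{dfn}

Note that the interior of a local disk may cross $F$ in closed curves.

\begin{lem}
\label{l:subdisk}
Suppose $E$ satisfies the conditions for a local disk of the second kind, except perhaps that $\alpha$ is not a trace. Then $E$ contains a local disk.
\end{lem}

\begin{proof}
If some loop of $E\cap F$ is essential in $F$, let $D\subset E$ be the disk bounded by an innermost such loop. Otherwise let $D=E$. Each loop of $F$ in the interior of $D$ bounds a disk in $F$ that misses $\bdy D$. Surgery along these disks, innermost first, produces a disk that agrees with $D$ near its boundary and has interior disjoint from $F$. Unless $D$ is an edge disk, this is a compressing disk or a half-disk, so $\bdy D\cap F$ is a trace for the correct side. In either case $D$ is a local disk.
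\end{proof}

\begin{lem}
\label{l:chain}
Suppose no surface of complexity at most one has boundary isotopic to $\bdy F$. Then $F$ has a local disk, and any two local disks $A$ and $B$ are joined by a finite chain of local disks in which consecutive terms are apart.

Furthermore, let $D_0$ and $D_1$ be disjoint disks, each meeting the 2-skeleton in at most an arc of its boundary, where this arc misses $F$ and lies in the interior of an edge. Then both conclusions still hold if we admit only local disks that are apart from $D_0\cup D_1$.
\end{lem}

\begin{proof}
We work in each tetrahedron $\Delta$ before its faces are identified. Push the interiors of the faces slightly into $\Delta$, keeping the edges fixed, to obtain a sphere $\Sigma$ transverse to $F$. Make the push small enough that $\Sigma$ is apart from whichever of $A,B,D_0,D_1$ are given. Ignore the loops of $F\cap\Sigma$ that lie inside faces.

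Suppose that on every $\Sigma$ the remaining curves are normal loops of length at most eight. A system of normal arcs in a triangle is determined by its endpoints, so these loops match across the interior faces and agree with $\bdy F$ on the boundary faces. Filling them with disks gives a surface that contradicts our hypothesis. Hence one of the following cases occurs for some $\Delta$.

\medskip
\noindent {\it Case 1: Some arc in a face of $\Sigma$ is not normal.} An outermost such arc cuts off a disk from that face. By Lemma \ref{l:subdisk} this disk contains a local disk. Since it lies in $\Sigma$, it is apart from $A$, $B$, $D_0$ and $D_1$, and we are done.

\medskip
\noindent {\it Case 2: All arcs on $\Sigma$ are normal, and there is a long loop with $p+q\ge3$.} Then $p\ge1$ and $q\ge2$. Call the two edges that this loop meets $p+q$ times {\it heavy}. Each face has one heavy edge. The arcs of the long loops cut off both corners at the ends of this edge, and do not cut off the third corner.

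Cut the faces along the long loops. For each vertex $v$, let $E_v$ be the union of the three resulting regions that contain $v$. Two of these are triangles. The third lies in the face whose heavy edge is opposite $v$, and is a pentagon with one side $\beta_v$ on that edge. So $E_v$ is a disk bounded by $\beta_v$ and an arc of $F$. It meets the edges in $\beta_v$ and in a tripod centered at $v$. The interior of $\beta_v$ misses $F$, because on any edge the vertex links lie nearer the ends than the long loops do.

Push $E_v-\beta_v$ slightly to the inside of $\Sigma$, sliding its boundary along $F$. By Lemma \ref{l:subdisk} the result contains a local disk $E'_v$. If the long loops cross the edge $uv$ at least twice, then $E_u\cap E_v\subset\beta_u\cap\beta_v$, so we may take $E'_u$ and $E'_v$ to be apart. This applies to the four edges that the loop meets $q$ or $p+q$ times, and these form a circuit through all four vertices. Thus the four disks $E'_v$ are joined to each other by chains.

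The disk $A$ has at most one base, so there is a vertex $v$ such that $A$ has no base on an edge of $\Delta$ at $v$. If the push is small, then $A$ is apart from $E'_v$. The same holds for $B$, which completes the chain.

Finally, a small push keeps $E_v$ apart from $D_j$, unless $D_j$ lies in $\Delta$ and is attached along an arc of the tripod. In that event we also push $E_v$ across $D_j$ before applying Lemma \ref{l:subdisk}. That is, we replace a neighborhood of this arc in $E_v$ with the frontier of a thin neighborhood of $D_j$. Within $\Delta$, the disk $D_j$ is disjoint from $D_{1-j}$ and from each disk that we required to be apart from $E'_v$. So the chain is unaffected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:slopes}]
Assume the conclusion fails, so that Lemma \ref{l:chain} applies. To {\it flatten} an edge disk is to slide its base across the disk onto its arc in $F$. This is an isotopy of the triangulation, supported near the disk. Applying the inverse isotopy, we may equally regard it as moving the surface.

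In case (1), isotope $F$ rel boundary to meet the edges minimally. By Lemma \ref{l:chain} there is a local disk, which must be an edge disk. Flattening it and pushing the resulting arc off $F$ removes two points of intersection, a contradiction.

In case (2), define a {\it sweepout} to consist of the following.
\begin{itemize}
\item An embedded product $F\times[0,1]$ that misses the vertices. Its levels $F_t$ are isotopic to $F$ and have geodesic boundary, and $t$ increases toward the upper side. On the interior edges, $t$ is a Morse function with distinct critical values in $(0,1)$.
\item Disjoint {\it end disks} $D_0$ and $D_1$, where $D_0$ is a lower trace disk for $F_0$ and $D_1$ is an upper trace disk for $F_1$.
\end{itemize}
To construct one, take a thin product neighborhood of $F$ with a compressing disk attached below and another attached above. These disks meet only in closed curves, which we remove by surgery. An ambient isotopy then shrinks each disk into the interior of a tetrahedron.

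The critical values divide $(0,1)$ into open intervals. The {\it weight} of an interval is the number of points in which one of its levels meets the edges. Choose a sweepout that minimizes the largest weight and then the number of intervals of that weight. Let $J$ be such an interval. Boundary edges cross the product monotonically, so the base of an end disk misses $F_t$ for $0<t<1$. Hence the second part of Lemma \ref{l:chain} applies to $F_t$ for $t\in J$. From now on we admit only local disks that are apart from $D_0\cup D_1$.

Let $L$ and $U$ be the sets of $t\in J$ for which $F_t$ has a lower or an upper local disk, respectively. By Lemma \ref{l:chain}, $L\cup U=J$. Both sets are open, since $F_t$ is carried to nearby levels by a small isotopy that is supported near $F_t$ and preserves the faces near the edges.

Points near the bottom of $J$ lie in $L$. Indeed, if the bottom is $0$, we extend a parallel copy of $D_0$ vertically up to $F_t$. Otherwise, as $J$ has largest weight, the bottom is the height of a minimum of an interior edge, and just above this minimum there is a small lower edge disk. Likewise, points near the top of $J$ lie in $U$. Since $J$ is connected, there is some $t\in L\cap U$.

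By Lemma \ref{l:chain}, a chain joins a lower disk for $F_t$ to an upper one. So there are a lower disk $A$ and an upper disk $B$ that are apart. By hypothesis (2), they are not both trace disks. We alter the sweepout as follows.
\begin{itemize}
\item If both are edge disks, flatten both. Then perturb the arc of $A$ to a minimum just above $F_t$, and the arc of $B$ to a maximum just below $F_t$. If the two arcs share an endpoint, instead perturb their union to be monotone.
\item If $A$ is a trace disk, flatten $B$ and perturb its arc to a maximum just below $F_t$. Then discard the levels below $t$, and use $A$ in place of $D_0$. The disks $A$ and $D_1$ are disjoint, since they are apart and their bases, if any, lie on opposite sides of $\bdy F_t$. If $B$ is a trace disk, proceed symmetrically.
\end{itemize}
An edge disk is disjoint from any trace disk from which it is apart. So the isotopy misses the end disks, and the result is a sweepout. Every surviving level in $J$ has lost at least two points of intersection with the edges. Outside $J$ we have only deleted parts of edges, so no weight has increased and no critical value has appeared. This contradicts our choice of sweepout.
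\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

Since $M$ is irreducible with incompressible boundary, $M_\phi$ is irreducible and $T$ is incompressible. Let $S\subset M_\phi$ be a closed, transversely oriented surface. A {\it meridian} is the boundary of a compressing disk for $S$, and is {\it upper} or {\it lower} according to the side of that disk. We call $S$ {\it incompressible} if it has no meridians and no sphere components. We call it {\it strongly irreducible} if it is connected, has meridians of both kinds, and every upper meridian meets every lower one.

Assume that $S$ is of one of these two types and cannot be isotoped off $T$. In particular, no component of $S$ lies in a ball. Write $M_\phi=M\cup N$, where $N=T\times I$ has boundary $T_1\cup T_2$. We compare slopes on $T_1$ and $T_2$ through $N$, that is, by $\phi$. When $S$ is transverse to $\bdy N$, put $F=S\cap M$.

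Our goal is a position of $S$ in which
\begin{itemize}
\item[$(*)$] $F$ satisfies the hypotheses of Proposition \ref{p:slopes}, and its slopes $\gamma_1$ on $T_1$ and $\gamma_2$ on $T_2$ satisfy $d(\phi(\gamma_1),\gamma_2)\le1$.
\end{itemize}
This suffices. The proposition then gives a surface of complexity at most one with slopes $\gamma_1$ and $\gamma_2$. For a typed compatibility class $\mathcal C$ containing it, $d(\phi\Phi_{\mathcal C}(\gamma_2),\gamma_2)\le1$. So $\phi$ has 1-distance at most one, contrary to hypothesis.

\begin{dfn}
A position of $S$ is {\it balanced} if $F$ contains meridians of both kinds or contains none. It is {\it reduced} if, in addition, $\bdy F$ meets both $T_1$ and $T_2$, all its curves are essential there, and no component of $F$ is a $\bdy$-parallel annulus.
\end{dfn}

\begin{lem}
\label{l:reduce}
A balanced position can be isotoped to a reduced one whose curves $\bdy F$ are a subset of the original curves. If $F$ contained no meridian, then it still contains none.
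\end{lem}

\begin{proof}
Suppose some curve of $\bdy F$ is inessential in $\bdy N$. An innermost one bounds a disk $D\subset\bdy N$. If $\bdy D$ were a meridian, then $F$ would contain a meridian of the other kind, which could be taken disjoint from $\bdy F$. This is impossible, so $\bdy D$ bounds a disk $D'\subset S$. The sphere $D\cup D'$ bounds a ball, whose interior misses $S$ since no component of $S$ lies in a ball. Isotope $D'$ across this ball and just past $D$. This deletes curves from $\bdy F$. As a subsurface of $S$, the surface $F$ changes only within a disk, so it contains the same isotopy classes of meridians as before.

Once all curves are essential, suppose a component of $F$ is a $\bdy$-parallel annulus. Push the solid torus that it cuts off into $N$. This deletes some components of $F$. If $F$ contained an upper and a lower meridian, then they intersect and so lie in one component. Either that component survives, or no meridian survives, since a survivor would miss both. So the position is still balanced.

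Each move lowers $|\bdy F|$, so the process ends. At the end $\bdy F$ meets both tori, since $S$ cannot be isotoped off $T$.
\end{proof}

\begin{lem}
\label{l:traces}
In a reduced position, the traces that are loops are exactly the meridians in $F$. If an arc $\alpha$ is the trace of a half-disk that meets $\bdy M$ in the annulus $R$, then the frontier $\hat\alpha$ of a regular neighborhood of $\alpha\cup\bdy R$ in $F$ is a meridian for the same side.
\end{lem}

\begin{proof}
The curves of $\bdy F$ are essential in $M_\phi$. So a loop in $F$ is essential in $F$ exactly when it is essential in $S$. A compressing disk for $S$ with boundary in $F$ meets $\bdy N$ in loops that bound disks in $\bdy N-S$, and surgery along these gives a compressing disk in $M$. This proves the first claim.

Let $D$ be the half-disk. As $F$ is two-sided, $\alpha$ joins distinct curves of $\bdy F$. The loop $\hat\alpha$ bounds a disk on the same side as $D$, formed from two copies of $D$ and a copy of $R$ cut along $D\cap R$. If $\hat\alpha$ were inessential in $F$, then its component of $F$ would be an annulus, parallel to $R$ because $M$ is irreducible. Hence $\hat\alpha$ is a meridian.
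\end{proof}

\subsection{The incompressible case}
Make $S$ transverse to $T$ and take $N$ thin. This position is balanced, and has the same curves on $T_1$ and $T_2$. Reduce it by Lemma \ref{l:reduce}. By Lemma \ref{l:traces} there are no traces, so $(*)$ holds.

\subsection{The strongly irreducible case}
By shrinking a compressing disk we can make any one meridian miss $T$. So there is an isotopy $S_u$, $0\le u\le1$, such that $S_0$ has a lower meridian missing $T$ and $S_1$ has an upper meridian missing $T$. By general position, each $S_u$ is transverse to $T$ except for at most one center or saddle. The set of $u$ for which a lower meridian misses $T$ is open and non-empty, and so is the corresponding set for upper meridians. Hence some $u$ lies in both sets or in neither.

Take $S=S_u$ and take $N$ thin. This position is balanced. Up to isotopy in $T$, the systems $S\cap T_1$ and $S\cap T_2$ are the intersections of $T$ with two parallel copies of $S$, one on each side. These are disjoint, so all their essential curves have one slope. Now reduce the position by Lemma \ref{l:reduce}.

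By Lemma \ref{l:traces}, either $F$ has no traces or it is compressible on both sides. So $(*)$ holds unless an upper trace $\alpha$ is disjoint from a lower trace $\alpha'$. Suppose this happens. Then both traces are arcs, and their annuli $R$ and $R'$ share a boundary curve, since otherwise Lemma \ref{l:traces} would give disjoint upper and lower meridians. The annuli are distinct, as they lie on opposite sides of $F$. So the two half-disks meet only in closed curves, and surgery makes them disjoint.

Isotope $S$ across both half-disks, pushing neighborhoods of $\alpha$ and $\alpha'$ into $N$. The new surface $F'=S\cap M$ is $F$ cut along $\alpha\cup\alpha'$. Any loop in $F'$ can be made disjoint from both $\hat\alpha$ and $\hat\alpha'$, so it is not a meridian. Thus the new position is balanced.

The boundary changes on only one torus, by band sums along a spanning arc of $R$ and a spanning arc of $R'$. If $R\cup R'$ is an annulus, then the new curves lie in a neighborhood of it, and no new slope appears. Otherwise $R\cup R'$ is the whole torus. Its two curves are then replaced by two curves that each cross $R$ once and $R'$ once, so the slope moves distance one in the Farey graph.

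Reduce once more by Lemma \ref{l:reduce}. There are still no meridians in $M$, and so there are no traces, by Lemma \ref{l:traces}. Hence $(*)$ holds, and Theorem \ref{t:main} is proved. \qed

\begin{rmk}
The construction of the disks $E_v$ in Lemma \ref{l:chain} needs only $p\ge1$, so a loop of length eight also gives a local disk. Case (1) of Proposition \ref{p:slopes} therefore yields a surface of complexity zero. Since the two slopes agree in the incompressible case, 0-distance at least one already makes $T$ a barrier to incompressible surfaces, as in \cite{BDTS}.
\end{rmk}

\section{Sufficiently complicated JSJ tori are thin levels}
\label{s:JSJ}

We deduce Theorem \ref{t:JSJ} by an induction like the one in \cite[Section 4]{BDTS}, where fuller definitions can be found. A {\it generalized Heegaard splitting} (GHS) cuts $X$ along closed surfaces, the {\it thin levels}, into suitably ordered pieces, and gives each piece a Heegaard surface, its {\it thick level}. It determines a Heegaard splitting of $X$, its {\it amalgamation}. A GHS is {\it strongly irreducible} if each thick level is strongly irreducible in its piece.

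The hypothesis of Theorem \ref{t:JSJ} means that the JSJ tori can be ordered $T^1,\dots,T^n$ as follows. If $X_j$ is $X$ cut along $T^{j+1},\dots,T^n$, then the gluing that produces $X_j$ from $X_{j-1}$ has 1-distance at least two, for some triangulation. The conclusion means that each Heegaard splitting is the amalgamation of a GHS with all the JSJ tori among its thin levels. Such a GHS restricts to a splitting of each JSJ piece.

We use two standard results.
\begin{itemize}
\item (Scharlemann and Thompson \cite{ST}) Each unstabilized Heegaard splitting of $X$ of positive genus is the amalgamation of a strongly irreducible GHS. The thin levels of such a GHS are incompressible.
\item (Waldhausen \cite[Propositions 3.1 and 5.4]{Waldhausen}) Disjoint, isotopic, incompressible tori in $X$ cobound a product. Each closed, connected, incompressible surface in this product is parallel to them.
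\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:JSJ}]
We may assume $n\ge1$. Stabilizing a thick level stabilizes the amalgamation. So it is enough to isotope a given strongly irreducible GHS until every $T^j$ is a thin level. Suppose that $T^{j+1},\dots,T^n$ already are.

By Theorem \ref{t:main}, an isotopy in $X_j$ makes the thin levels miss $T^j$. Then $T^j$ lies in a piece $Y$ with thick level $H$. Since $\bdy Y$ is incompressible, every meridian of $H$ in $X_j$ is a meridian in $Y$. So $H$ is strongly irreducible in $X_j$, and by Theorem \ref{t:main} some torus $T'$ isotopic to $T^j$ misses $H$.

An innermost disk argument moves $T'$ off complete disk systems for the two compression bodies of $Y$, keeping it off $H$. It can then be pushed out of $Y$. Now $T^j$ and $T'$ cobound a product in $X$, which must contain a component of $\bdy Y$. So $T^j$ is parallel to a thin level. Distinct JSJ tori are not parallel, so the region of parallelism contains none of $T^{j+1},\dots,T^n$. An isotopy in $X_j$ therefore makes $T^j$ a thin level, completing the induction.
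\end{proof}

\begin{thebibliography}{BDTS16}

\bibitem[Bac01]{Bachman01}
D.~Bachman, {\it Heegaard splittings with boundary and almost normal surfaces}, Topology Appl. {\bf 116} (2001), 153--184.

\bibitem[Bac13]{BachmanIII}
D.~Bachman, {\it Normalizing topologically minimal surfaces III: Bounded combinatorics}, arXiv:1303.6643.

\bibitem[BDTS12]{AlmostNormal}
D.~Bachman, R.~Derby-Talbot and E.~Sedgwick, {\it Almost normal surfaces with boundary}, arXiv:1203.4632.

\bibitem[BDTS15]{Helical}
D.~Bachman, R.~Derby-Talbot and E.~Sedgwick, {\it Locally helical surfaces have bounded twisting}, arXiv:1502.05646.

\bibitem[BDTS16]{BDTS}
D.~Bachman, R.~Derby-Talbot and E.~Sedgwick, {\it Heegaard structure respects complicated JSJ decompositions}, Math. Ann. {\bf 365} (2016), 1137--1154; arXiv:0911.5078.

\bibitem[BSS06]{BSS}
D.~Bachman, S.~Schleimer and E.~Sedgwick, {\it Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. {\bf 6} (2006), 171--194.

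\bibitem[CS99]{CS}
D.~Cooper and M.~Scharlemann, {\it The structure of a solvmanifold's Heegaard splittings}, Turkish J. Math. {\bf 23} (1999), 1--18.

\bibitem[Cow07]{Coward}
A.~Coward, {\it Algorithmically detecting the bridge number of hyperbolic knots}, arXiv:0710.1262.

\bibitem[Gab87]{Gabai}
D.~Gabai, {\it Foliations and the topology of 3-manifolds. III}, J. Differential Geom. {\bf 26} (1987), 479--536.

\bibitem[Hat82]{Hatcher}
A.~Hatcher, {\it On the boundary curves of incompressible surfaces}, Pacific J. Math. {\bf 99} (1982), 373--377.

\bibitem[JS03]{JS}
W.~Jaco and E.~Sedgwick, {\it Decision problems in the space of Dehn fillings}, Topology {\bf 42} (2003), 845--906.

\bibitem[Lac04]{Lackenby}
M.~Lackenby, {\it The Heegaard genus of amalgamated 3-manifolds}, Geom. Dedicata {\bf 109} (2004), 139--145.

\bibitem[Li10]{Li}
T.~Li, {\it Heegaard surfaces and the distance of amalgamation}, Geom. Topol. {\bf 14} (2010), 1871--1919.

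\bibitem[Rub97]{Rubinstein}
J.~H. Rubinstein, {\it Polyhedral minimal surfaces, Heegaard splittings and decision problems for 3-dimensional manifolds}, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 1--20.

\bibitem[ST94]{ST}
M.~Scharlemann and A.~Thompson, {\it Thin position for 3-manifolds}, Contemp. Math. {\bf 164} (1994), 231--238.

\bibitem[Sto00]{Stocking}
M.~Stocking, {\it Almost normal surfaces in 3-manifolds}, Trans. Amer. Math. Soc. {\bf 352} (2000), 171--207.

\bibitem[Tho94]{Thompson}
A.~Thompson, {\it Thin position and the recognition problem for $S^3$}, Math. Res. Lett. {\bf 1} (1994), 613--630.

\bibitem[Til04]{Tillmann}
S.~Tillmann, {\it Normal surfaces in topologically finite 3-manifolds}, arXiv:math/0406271.

\bibitem[Wal68]{Waldhausen}
F.~Waldhausen, {\it On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) {\bf 87} (1968), 56--88.

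\end{thebibliography}

\end{document}
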